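\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Unique ergodicity and its failure for singular holomorphic foliations of $\PP^n(\C)$}
\author{Claude}
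\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an invariant ample hypersurface of a holomorphic foliation by curves carries every diffuse directed harmonic current, under a sharp condition on the eigenvalues at its singular points. This extends Lequen's unique ergodicity theorem for foliations of $\PP^3(\C)$ with an invariant plane to arbitrary invariant surfaces, and to invariant flags in every dimension. We also show that unique ergodicity is not a generic property: it fails on an open set of foliations of $\PP^n(\C)$ for every $n\geq5$ and every degree $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}
A polynomial differential equation
\[\frac{\mathrm{d}z}{\mathrm{d}t}=P(z),\qquad z\in\C^n,\]
defines a singular holomorphic foliation by curves of $\PP^n=\PP^n(\C)$. The statistics of its leaves are recorded by the \emph{directed harmonic currents}, which arise as limits of averages over large discs in the leaves. We call a foliation \emph{uniquely ergodic} if it has only one such current up to a constant factor. In that case all these averages have the same limit.

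On surfaces, unique ergodicity is well understood through the work of Forn\ae ss--Sibony \cite{FS10}, Dinh--Sibony \cite{DS18} and Dinh--Nguy\^en--Sibony \cite{DNS}. Their proofs intersect currents with each other or with a curve. In higher dimension two curves need not meet, and much less is known; see \cite{DSproblems} for open questions in the subject. We consider two questions. Which invariant subvarieties force unique ergodicity? Is a generic foliation of $\PP^n$ uniquely ergodic, as it is when $n=2$?

\subsection{Statement and related results}
All foliations below are foliations by curves with finitely many singularities. A singularity is \emph{hyperbolic} if its eigenvalues are pairwise independent over $\R$. The starting point is the following.

\begin{thm}[Forn\ae ss--Sibony \cite{FS10}]\label{thm:FS}
A foliation of $\PP^2$ with hyperbolic singularities and no invariant algebraic curve is uniquely ergodic.
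\end{thm}

Dinh--Sibony \cite{DS18} treated the case where there is an invariant curve. In dimension three, the closest earlier result is:

\begin{thm}[Lequen \cite{Lequen}]\label{thm:lequen}
A foliation of $\PP^3$ with hyperbolic singularities, an invariant plane and no invariant algebraic curve is uniquely ergodic.
\end{thm}

Call a current \emph{diffuse} if it gives no mass to any single leaf. Every directed harmonic current is the sum of a diffuse one and of a combination of invariant algebraic curves (lemma \ref{lem:atoms}). Call a singularity \emph{non-nodal} if its eigenvalues $\lambda_i$ are non-zero and no quotient $\lambda_i/\lambda_j$ with $i\neq j$ is a positive real number. Hyperbolic singularities are non-nodal. Our first result holds in every dimension.

\begin{thm}\label{thm:absorb}
Let $\F$ be a foliation of a projective manifold $M$, and let $H$ be an invariant ample hypersurface, possibly singular or reducible. Assume that the singularities of $\F$ lying on $H$ are non-nodal. Then every diffuse directed harmonic current is supported on $H$.
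\end{thm}

No linearisability is required, and the singularities outside $H$ may be degenerate. One singularity with a positive quotient can destroy the conclusion (see the end of section \ref{sect:absorb}). Combining theorem \ref{thm:absorb} with \cite{DNS}, we obtain:

\begin{thm}\label{thm:flag}
Let $\F$ be a foliation of $\PP^n$, $n\geq3$, with irreducible invariant subvarieties
\[\PP^n=M_n\supset M_{n-1}\supset\dots\supset M_2,\qquad \dim M_k=k.\]
Assume that for $k\geq3$, $M_k$ is smooth and $M_{k-1}$ is an ample divisor in $M_k$, and that the singularities of $\F$ lying on $M_{n-1}$ are hyperbolic. Then, up to a constant factor, there is at most one non-zero diffuse directed harmonic current, and it is supported on $M_2$. If there is no invariant algebraic curve, $\F$ is uniquely ergodic.
\end{thm}

For $n=3$ this contains theorem \ref{thm:lequen}:

\begin{coro}
Let $\F$ be a foliation of $\PP^3$ with no invariant algebraic curve. If $\F$ has an invariant algebraic surface, of any degree and possibly singular, on which the singularities of $\F$ are hyperbolic, then $\F$ is uniquely ergodic.
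\end{coro}

In the uniquely ergodic case, the leaves equidistribute. Let $\phi\colon\mathbb{D}\to L$ uniformise a hyperbolic leaf. The masses of the currents $\phi_*\big(\log^+(r/\abs{\zeta})\big)$ tend to infinity as $r\to1$ (see \cite{FS05} and \cite[section 1]{DNS}). After normalisation their limit points are therefore directed harmonic currents, so they converge.

One would like to remove the invariant subvarieties altogether, at least for a generic foliation. Our second main result shows that this is impossible in dimension at least five.

\begin{thm}\label{thm:counter}
Let $d\geq2$, and put $k(n,d)=\max\{\lfloor (n+1)/3\rfloor,\lfloor (d+1)/2\rfloor\}$.
\begin{enumerate}
\item For $n\geq5$, there is a non-empty open set of foliations of degree $d$ of $\PP^n$, each of which has $k(n,d)\geq2$ non-zero diffuse directed harmonic currents with pairwise disjoint supports.
\item For $n\geq6$, the same holds, with $k(n-1,d)$ currents, in the space of foliations of degree $d$ which leave a given hyperplane invariant.
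\item For $n=4$ and $d$ large, there is a foliation of degree $d$ with hyperbolic singularities and no invariant algebraic curve which is not uniquely ergodic.
\end{enumerate}
\end{thm}

Foliations with hyperbolic singularities and no invariant algebraic curve are dense, by Lins Neto--Soares \cite{LS}. So the analogue of theorem \ref{thm:FS} is false in every dimension $n\geq4$, and false on an open set for $n\geq5$. Already on $\PP^5$, the number of independent currents is unbounded as the degree grows.

\begin{rem}
We do not decide whether theorem \ref{thm:FS} holds on $\PP^3$ when there is no invariant surface, nor whether a generic foliation of $\PP^3$ or $\PP^4$ is uniquely ergodic. Lequen also proves contraction and equidistribution statements for Brownian paths, which we do not address.
\end{rem}

\subsection{Outline of proof}
The proof in \cite{Lequen} follows Brownian paths along the leaves. Ours uses test functions and a real flow instead. There are three steps.

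\begin{itemize}
\item \emph{Lelong numbers.} A diffuse current has zero Lelong number at a non-nodal singularity. To see this, we write down a function which is superharmonic along the leaves and grows faster than $-\log\norm{z}$.
\item \emph{Attraction.} We test the current against a truncated potential of $H$. Since $H$ is invariant, the error term is controlled by the Lelong numbers, and the mass outside $H$ must vanish. The idea of showing that the intersection with an invariant curve vanishes goes back to Dinh--Sibony \cite{DS18}, who use tangent currents.
\item \emph{Persistence.} A trapping region for the leafwise gradient flow of a norm, if it contains no critical point, contains a compact saturated set. Trapping regions survive perturbation. We build one near a plane carrying the Jouanolou foliation, and $\PP^5$ contains as many disjoint planes as we like. The gradient flow and its behaviour along the leaves come from the work of Alvarez--Deroin \cite{AD} on $\PP^2$. The norm we use is due to Gehlawat \cite{Geh}.
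\end{itemize}

\subsection{Organisation of the proof}
Section \ref{sect:background} fixes notation and collects the results we quote. Sections \ref{sect:lelong}, \ref{sect:absorb} and \ref{sect:persist} carry out the three steps. Theorem \ref{thm:absorb} is proved in section \ref{sect:absorb}, and theorems \ref{thm:flag} and \ref{thm:counter} in section \ref{sect:conclusion}.

\section{Background}\label{sect:background}

\subsection{Notations}
We write $\omega=\ddb\log\norm{z}$ for the Fubini--Study form, and $A\lesssim B$ for an inequality up to a constant factor. A holomorphic vector field $v$ acts on functions as the derivation $\sum v_i\partial/\partial z_i$, and $\overline{v}$ is the conjugate derivation. Thus $v\overline{v}f\leq0$ means that $f$ is superharmonic along the integral curves of $v$.

\subsection{Holomorphic foliations by curves}
A foliation is given locally by holomorphic vector fields $v$ with isolated zeros, called \emph{generators}. Leaves do not contain singular points. A set is \emph{saturated} if it contains every leaf that it meets. On $\PP^n$, a foliation of degree $d$ is defined by a homogeneous vector field $V$ of degree $d$ on $\C^{n+1}$. Its generator in the chart $z_0=1$ has components $V_i-z_iV_0$.

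The \emph{Jouanolou field} of degree $d\geq2$ on $\C^3$ is
\[J=x_1^d\,\partial_{x_0}+x_2^d\,\partial_{x_1}+x_0^d\,\partial_{x_2}.\]
Its foliation of $\PP^2$ has no invariant algebraic curve \cite{Jou}. Its singularities are the points $[1:\zeta:\zeta^{-d}]$ with $\zeta^{d^2+d+1}=1$. Their eigenvalues are proportional to $de^{\pm2\pi i/3}-1$, so they are hyperbolic.

\subsection{Local model of non-nodal singularities}\label{sect:local}
At a non-nodal singularity the eigenvalues are distinct, and no $\lambda_j/\lambda_i$ with $j\neq i$ is a positive integer. By the classical theorem of Briot--Bouquet, each eigenline is tangent to a unique smooth invariant curve $\gamma_i$, called a \emph{separatrix}. Using $z\mapsto\sum\gamma_i(z_i)$ as a chart, we may assume that the separatrices are the coordinate axes.

Let $a(z)$ be the second largest of the numbers $\abs{z_1},\dots,\abs{z_n}$. The function $v_i(z)-v_i(z_ie_i)$ vanishes on all the axes, so each of its monomials involves two distinct variables. Hence
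\begin{equation}\label{eq:local}
v_i(z)=\lambda_iz_i+O\big(\norm{z}\abs{z_i}+\norm{z}a(z)\big).
\end{equation}

\subsection{Harmonic currents and foliation cycles}
A \emph{directed harmonic current} is a positive current $T$ of bidimension $(1,1)$, with $\partial\overline{\partial}T=0$ on the whole manifold, which is tangent to the foliation outside the singularities. It gives no mass to points. Given a generator $v$, there is a positive measure $m$ on the regular set such that
\[\langle T,\ddb f\rangle=\int v\overline{v}f\,\mathrm{d}m\]
for test functions $f$. The trace measure $\norm{T}$ is comparable to $\norm{v}^2m$. We use the following facts.

\begin{enumerate}
\item[(a)] In a flow box, $T=\int h_\alpha[P_\alpha]\,\mathrm{d}\mu(\alpha)$, where $\mu$ is a positive measure and the $h_\alpha$ are positive harmonic functions on the plaques $P_\alpha$ \cite[proposition 2.3]{DNSheat}.
\item[(b)] In a coordinate ball, $r^{-2}\norm{T}(B(p,r))$ is non-decreasing in $r$ \cite{Skoda}. Its limit as $r\to0$ is, up to normalisation, the \emph{Lelong number} at $p$.
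\item[(c)] On a projective manifold, the closure of every leaf supports a non-zero directed harmonic current \cite[theorem 1.4]{BS}.
\item[(d)] On a compact K\"ahler surface, a positive $\partial\overline{\partial}$-closed $(1,1)$-current of finite mass on the complement of a curve extends by zero to a $\partial\overline{\partial}$-closed current (\cite{DS07}; see \cite[section 2.1]{DNS}).
\end{enumerate}

We also need the following part of \cite[theorem 1.2]{DNS}.

\begin{thm}[Dinh--Nguy\^en--Sibony]\label{thm:DNS}
Consider a foliation with hyperbolic singularities on a compact K\"ahler surface. Either all its directed harmonic currents are closed, or it has exactly one non-zero diffuse directed harmonic current up to a constant factor.
\end{thm}

The next two lemmas are essentially known, and we include proofs in the form we need. For the first, see \cite{DS18,DNS} in dimension two and \cite{DNN} for a much more general result.

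\begin{lem}\label{lem:atoms}
On a projective manifold, every directed harmonic current $T$ is the sum of a diffuse one and of a countable combination $\sum c_j[C_j]$, with $c_j>0$, of invariant algebraic curves.
\end{lem}

\begin{proof}
Let $L$ be a leaf of positive mass. By (a), the restriction of $T$ to $L$ is $h[L]$ with $h$ positive and harmonic, and $h$ is bounded by (b). Let $c>0$ and let $Y$ be a compact set of regular points. By Harnack's inequality and finiteness of the mass, $\{h\geq c\}\cap Y$ is covered by finitely many plaques, so it is compact in $L$.

Choose disjoint coordinate unit balls around the singularities. Let $h_0$ be the supremum of $h$ outside these balls, or $0$ if $L$ does not leave them. In one of the balls, $h+\eps\log\norm{z}$ is subharmonic on $L$ for $\eps>0$, and the set where it is at least $c$ is compact whenever $c>h_0$. The maximum principle shows that this set is empty. Letting $\eps\to0$ gives $h\leq h_0$.

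The value $h_0$ is attained, by the compactness above, so $h$ is constant. Then $L$ is a closed analytic curve outside the singularities, and $\overline{L}$ is algebraic by the theorem of Remmert--Stein. Only countably many leaves have positive mass, and we subtract their contributions from $T$.
\end{proof}

The second lemma is in the spirit of \cite{CLS,Brunella}.

\begin{lem}\label{lem:cycle}
Let $\pi\colon M\to\PP^n$ be a holomorphic map from a compact manifold. Let $\tilde\F$ be a foliation of $M$ whose generators $\tilde v$ are lifts of the generators $v$ of a foliation of $\PP^n$. If $T$ is a closed positive current directed by $\tilde\F$ whose support contains no singularity of $\tilde\F$, then $\langle T,\pi^*\omega\rangle=0$.
\end{lem}

\begin{proof}
In the chart $z_0=1$, define a $(1,0)$-form $\alpha$ along the leaves of $\tilde\F$ by
\[\alpha(\tilde v)=(V\log\norm{z})\circ\pi=\big(\tfrac12V_0+v\log\norm{(1,z_1,\dots,z_n)}\big)\circ\pi.\]
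Under a change of affine chart, $v$ and $V\log\norm{z}$ are multiplied by the same factor. So $\alpha$ is well defined and smooth on the regular set. Since $V_0$ is holomorphic, $i\,\mathrm{d}\alpha=-\pi^*\omega$ along the leaves. Extend $\alpha$ to a smooth $1$-form near the support of $T$, and use that $T$ is closed and directed.
\end{proof}

\section{Vanishing of Lelong numbers}\label{sect:lelong}

\begin{prop}\label{prop:lelong}
Let $T$ be a directed harmonic current near a non-nodal singularity $0\in\C^n$. If $T$ gives no mass to the $n$ separatrices, then $\norm{T}(B(0,r))=o(r^2)$ as $r\to0$.
\end{prop}

Nguy\^en proved this for hyperbolic singularities in dimension two \cite{Ng1}. He also treated linearisable singularities in higher dimension, for currents with no mass on the coordinate hyperplanes \cite{Ng3}. Chen \cite{Chen} treated linear singularities in dimension two with a negative quotient, under a rationality or periodicity assumption.

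We work in a small closed ball $B$ of radius $r_0<1/e$, in the coordinates of subsection \ref{sect:local}. Put $s=-\log\norm{z}$ and $s_i=-\log\abs{z_i}$, so that $1\leq s\leq s_i\leq\infty$. For $i<j$, consider the open set
\[O_{ij}=\{z\in B\,:\,\abs{z_i}>a(z)/2,\ \abs{z_j}>a(z)/2\}.\]

\begin{lem}\label{lem:super}
If $r_0$ is small, there is $\beta>1/2$ such that the functions $G_{ij}=(s_is_j)^\beta$ satisfy $v\overline{v}G_{ij}\leq0$ and $\abs{vG_{ij}}\lesssim G_{ij}$ on $O_{ij}$.
\end{lem}

\begin{proof}
On $O_{ij}$, equation \eqref{eq:local} gives $v_i/z_i=\lambda_i+O(r_0)$ and $v_j/z_j=\lambda_j+O(r_0)$. Put
\[b_i=v\log s_i=-\frac{v_i}{2z_is_i}.\]
Since $\lambda_i/\lambda_j$ is not positive, for $r_0$ small there is $\kappa\in(0,1)$ such that $\Re(b_i\overline{b_j})\leq\kappa\abs{b_i}\abs{b_j}$ on $O_{ij}$, for all pairs. Take $\beta=1/(1+\kappa)$. As $s_i$ and $s_j$ are pluriharmonic on $O_{ij}$,
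\[\frac{v\overline{v}G_{ij}}{G_{ij}}=\beta^2\abs{b_i+b_j}^2-\beta\big(\abs{b_i}^2+\abs{b_j}^2\big)\leq\beta\big(\beta(1+\kappa)-1\big)\big(\abs{b_i}^2+\abs{b_j}^2\big)=0.\]
The second estimate holds because $b_i$ and $b_j$ are bounded.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:lelong}]
Let $G=\min_{i<j}G_{ij}$. This function is continuous with values in $[1,\infty]$. It is infinite exactly on the axes, and $G\geq s^{2\beta}$. The minimum is attained by the two largest coordinates, so off the axes we have $G_{ij}>G$ outside $O_{ij}$.

Fix $\eps\in(0,1/4)$. Since $2\beta>1$, the set $Q=\{z\in B\setminus\{0\}:\eps G\leq s+1\}$ is compact and disjoint from the axes. We can therefore choose $\eta\in(0,\eps/2)$ such that
\begin{equation}\label{eq:gap}
\eps G_{ij}>\eps G+2\eta\quad\text{on }Q\setminus O_{ij},\text{ for all }i<j.
\end{equation}

Let $\min_\eta$ be the regularised minimum \cite[lemma I.5.18]{Demailly}. It is smooth, concave and non-decreasing, its partial derivatives add up to $1$, and it lies between $\min-\eta$ and $\min$. An argument which exceeds the minimum by more than $2\eta$ can be deleted; we call the other arguments \emph{active}. For $0<t<r_0$, put
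\[\sigma_t=-\tfrac12\log(\norm{z}^2+t^2),\qquad f={\min}_\eta\big(\sigma_t,(\eps G_{ij})_{i<j}\big).\]
Note that $1/2\leq\sigma_t\leq s$ and that $-\sigma_t$ is plurisubharmonic.

Outside $Q$ we have $f=\sigma_t$. So $f$ is smooth, and it equals $\sigma_t$ on a neighbourhood of $0$ which does not depend on $t$. By \eqref{eq:gap}, $\eps G_{ij}$ can be active only on $O_{ij}$. Lemma \ref{lem:super} and concavity then give $v\overline{v}f\leq0$ on $B$.

Fix a smooth function $\chi\geq0$, compactly supported in the interior of $B$ and equal to $1$ near $0$. Let $\Sigma$ be the support of $\mathrm{d}\chi$. From $\langle T,\ddb(\chi f)\rangle=0$ we get
\begin{equation}\label{eq:parts}
\int\chi\,(-v\overline{v}f)\,\mathrm{d}m=\int\big(f\,v\overline{v}\chi+2\Re(v\chi\cdot\overline{v}f)\big)\mathrm{d}m\lesssim\int_\Sigma\big(\abs{f}+\abs{vf}\big)\mathrm{d}m.
\end{equation}
On $\Sigma$, the functions $\sigma_t$ and $v\sigma_t$ are bounded, and $\sigma_t$ can be active only where $\eps G\geq1/4$. An active $\eps G_{ij}$ is at most $\min(\sigma_t,\eps G)+\eps$. Hence $\abs{f}+\abs{vf}\lesssim\min(1,\eps G)$ on $\Sigma$, uniformly in $\eps$ and $t$.

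For $t$ small, on $B(0,t)$ we have $\chi=1$ and
\[-v\overline{v}f=-v\overline{v}\sigma_t\geq\frac{t^2\norm{v}^2}{2(\norm{z}^2+t^2)^2}\geq\frac{\norm{v}^2}{8t^2}.\]
So \eqref{eq:parts} yields
\[\limsup_{t\to0}\,t^{-2}\norm{T}(B(0,t))\lesssim\int_\Sigma\min(1,\eps G)\,\mathrm{d}m,\]
with a constant independent of $\eps$. The measure $m$ is finite on $\Sigma$, and $G$ is finite $m$-almost everywhere by hypothesis. By dominated convergence, the right-hand side tends to $0$ with $\eps$.
\end{proof}

\section{Attraction by an invariant hypersurface}\label{sect:absorb}

\begin{proof}[Proof of theorem \ref{thm:absorb}]
Let $T$ be a diffuse directed harmonic current. Choose a hermitian metric of positive curvature on $\mathscr{O}(H)$ and a section $\sigma$ defining $H$. Put $\psi=-\log\norm{\sigma}$. Outside $H$ we have $\ddb\psi=\Theta$, where $\Theta$ is a K\"ahler form on $M$.

Let $\chi\colon\R\to\R$ be smooth, concave and non-decreasing, with $\chi(x)=x$ for $x\leq1$ and $\chi$ constant for $x\geq2$. For $R>0$, the function $R\chi(\psi/R)$ is constant near $H$, hence smooth on $M$. Pairing its $\ddb$ with $T$ gives
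\begin{equation}\label{eq:trunc}
\int_{M\setminus H}\chi'(\psi/R)\,T\wedge\Theta\lesssim\frac1R\int_{R\leq\psi\leq2R}T\wedge i\partial\psi\wedge\overline{\partial}\psi.
\end{equation}
As $R\to\infty$, the left-hand side tends to the mass of $T$ outside $H$. It remains to show that the right-hand side tends to $0$.

Let $g$ be a reduced local equation of $H$ and $v$ a generator. Since $H$ is invariant, $vg/g$ is holomorphic, so $v\psi$ is locally bounded. In a finite set of charts covering $H$ we therefore have
\[T\wedge i\partial\psi\wedge\overline{\partial}\psi=\abs{v\psi}^2m\lesssim\norm{v}^{-2}\norm{T}.\]
Away from the singularities lying on $H$, the contribution to the right-hand side of \eqref{eq:trunc} is thus $O(1/R)$.

Now take coordinates centred at a singularity lying on $H$. There $\norm{v}\gtrsim\norm{z}$ and $\norm{\sigma}\lesssim\norm{z}$, so $\norm{z}\gtrsim e^{-2R}$ on the domain of integration. Cut this domain into shells $e^{-k-1}<\norm{z}\leq e^{-k}$. Up to a constant factor, the contribution is at most
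\[\frac1R\sum_{k_0\leq k\leq2R+C}e^{2k}\norm{T}(B(0,e^{-k})).\]
Since $T$ is diffuse, it gives no mass to the separatrices. By proposition \ref{prop:lelong} the terms of the sum tend to $0$, and hence so does this average.
\end{proof}

\begin{rem}
Positive quotients must be excluded. For real $\lambda>1$, the field $x\partial_x+\lambda y\partial_y$ defines a foliation of $\PP^2$ which preserves the line at infinity. The two singularities on this line have quotients $1-\lambda<0$ and $(\lambda-1)/\lambda$, and the latter takes every value in $(0,1)$. The current $\ddb\max(\lambda\log\abs{x},\log\abs{y})$ is closed, directed and diffuse, and it is not supported on the line at infinity.
\end{rem}

\section{Persistent saturated sets}\label{sect:persist}

\subsection{Trapping regions}
Let $V$ be a homogeneous vector field of degree $d\geq2$ on $\C^{n+1}$. Let $u$ be a plurisubharmonic function of class $\mathrm{C}^2$ on an open cone, with $u(\lambda z)=u(z)+\log\abs{\lambda}$. Put
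\[\ell=2Vu,\qquad\text{so that}\quad\ell(\lambda z)=\lambda^{d-1}\ell(z).\]
Where $\ell\neq0$, consider the real flow $\varphi_t$ of the equation $\dot z=V(z)/\ell(z)$. It satisfies $\dot u=1$ and commutes with scalar multiplication. So it descends to a flow on an open subset of $\PP^n$, which preserves the leaves and fixes the singularities.

We call a compact set $A\subset\{\ell\neq0\}\subset\PP^n$ \emph{trapping} if $\varphi_t(A)$ lies in the interior of $A$ for all $t>0$.

\begin{lem}\label{lem:trap}
If $A$ is trapping, the compact set $K=\bigcap_{t\geq0}\varphi_t(A)$ is saturated and contains no algebraic curve.
\end{lem}

\begin{proof}
Let $\tau$ be the complex time on an integral curve of $V$. In this coordinate $\ell=2u_\tau$, the flow is $\dot\tau=1/\ell$, and $\ell_{\overline\tau}=2u_{\tau\overline\tau}\geq0$. A tangent vector $\xi$ transported by the flow satisfies $\dot\xi=-(\ell_\tau\xi+\ell_{\overline\tau}\overline\xi)/\ell^2$. It follows that
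\[\frac{\mathrm{d}}{\mathrm{d}t}(\ell\xi)=\ell_{\overline\tau}\Big(\frac{\xi}{\overline\ell}-\frac{\overline\xi}{\ell}\Big)=\frac{2i\,\ell_{\overline\tau}}{\abs{\ell}^2}\Im(\ell\xi).\]
So $\Re(\ell\xi)$ is constant and $\abs{\Im(\ell\xi)}$ is non-decreasing. The backward flow therefore does not increase lengths in the metric $\abs{\ell}\abs{\mathrm{d}\tau}$.

By compactness and homogeneity, there is $C>0$ with the following property. A path of length $l$ in this metric which lies above $A$ projects to a path of Fubini--Study length at most $Cl$.

The set $K$ consists of the points whose whole backward orbit lies in $A$. It is at a distance $\rho>0$ from the complement of $A$. Let $\gamma$ be a path of length less than $\rho/C$ in an integral curve of $V$, starting above $K$. As long as the projection of $\varphi_{-t}\circ\gamma$ lies in $A$, it starts in $K$ and has length less than $\rho$, so it lies in the interior of $A$. By continuity this holds for all $t\geq0$, and hence $\gamma$ projects into $K$. Thus $K$ meets each leaf in an open and closed subset, which means that $K$ is saturated.

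Finally, $\ell$ is a nowhere vanishing continuous section of $\mathscr{O}(d-1)$ over $A$, whereas this bundle has positive degree on every curve.
\end{proof}

\subsection{A norm for the Jouanolou field}
The following lemma is due to Alvarez--Deroin \cite{AD} for $d=2$ and to Gehlawat \cite[sections 4 and 5]{Geh} in general. We give Gehlawat's construction, with a shorter proof of the main inequality.

\begin{lem}\label{lem:norm}
There is a plurisubharmonic function $u$ of class $\mathrm{C}^2$ on $\C^3\setminus\{0\}$, with $u(\lambda x)=u(x)+\log\abs{\lambda}$, such that $\ell_J=2Ju$ satisfies $\abs{J\ell_J}<\overline{J}\ell_J$ at each of its zeros.
\end{lem}

\begin{proof}
Let $N_1=\sum\abs{x_i}^{d+1}$ and $N_2=\norm{x}^{d+1}$. We take $u=(d+1)^{-1}\log N$, where $N=N_1+\theta N_2$ and $\theta>0$ is small. Writing $\Lambda(N)=J\overline{J}N-\abs{JJN}$, we must show that $\Lambda(N)>0$ wherever $JN=0$.

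Put $q=(d+1)/2$, and take indices modulo $3$. Where $x_0x_1x_2\neq0$, set $r_i=\abs{x_i}^{-d-1}$ and $a_i=\abs{x_i}^{d-1}\overline{x_i}x_{i+1}^d$. Then
\begin{equation}\label{eq:derivs}
\begin{gathered}
JN_1=q\sum a_i,\qquad J\overline{J}N_1=q^2\sum r_i\abs{a_i}^2,\\
JJN_1=q(q-1)\sum r_ia_i^2+qd\sum r_{i+1}a_ia_{i+1}.
\end{gathered}
\end{equation}
Suppose that $\sum a_i=0$. Substituting $2a_ia_{i+1}=a_{i+2}^2-a_i^2-a_{i+1}^2$ gives
\[JJN_1=\frac q2\Big(dD(a)-\sum r_ia_i^2\Big),\qquad\text{where } D(a)=\sum(r_{i+2}-r_{i+1})a_i^2.\]
So $\Lambda(N_1)>0$ will follow from $\abs{D(a)}<\sum r_i\abs{a_i}^2$.

The numbers $\abs{a_i}$ are proportional to $\abs{x_{i+2}}^{-d}$, so the $\abs{x_i}^{-d}$ satisfy the triangle inequalities. Since $(d+1)/(2d)<1$, the $\sqrt{r_i}$ satisfy them strictly. By Heron's formula,
\[\Delta=2\sum r_ir_{i+1}-\sum r_i^2>0.\]
For either sign, the numbers $c_i=r_i\pm(r_{i+2}-r_{i+1})$ have positive pairwise sums and satisfy $\sum c_ic_{i+1}=\Delta$. Hence $\sum c_ib_i^2$ is positive definite on the real plane $\sum b_i=0$. In other words, $\abs{D(b)}<\sum r_ib_i^2$ for real $b\neq0$ in this plane. For complex $a$, multiply $a$ by a number of modulus one so that $D(a)\geq0$. Then $D(a)=D(\Re a)-D(\Im a)$, and the required inequality follows.

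The only zeros of $JN_1$ with $x_0x_1x_2=0$ lie on the coordinate axes. Near $(1,0,0)$, formula \eqref{eq:derivs} gives
\[\Lambda(N_1)\geq q\sum\abs{x_i}^{d-1}\abs{x_{i+1}}^{2d}-qd\sum\abs{x_i}^d\abs{x_{i+1}}^{d-1}\abs{x_{i+2}}^d\geq0,\]
because the first sum is at least $\abs{x_2}^{d-1}\abs{x_0}^{2d}$ and the second is $O(\abs{x_1}\abs{x_2}^{d-1})$. Moreover $\Lambda(N_2)=q$ at $(1,0,0)$.

Since $\Lambda(N)\geq\Lambda(N_1)+\theta\Lambda(N_2)$, we get $\Lambda(N)>0$ on a conical neighbourhood of the axes which does not depend on $\theta$. Outside this neighbourhood, the condition ``$JN\neq0$ or $\Lambda(N)>0$'' holds for $\theta=0$. By compactness it holds for small $\theta$.
\end{proof}

\subsection{Persistence near a plane}
Write $\C^{n+1}=\C^3\times\C^{n-2}$, with coordinates $(x,y)$, and let $\Pi\subset\PP^n$ be the plane $y=0$.

\begin{prop}\label{prop:persist}
Let $V$ be a homogeneous field of degree $d\geq2$ such that
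\[V(x,y)=\big(J(x)+O(\norm{y}),\,O(\norm{y}^2)\big),\]
and let $U$ be a neighbourhood of $\Pi$. Then every homogeneous field $V'$ of degree $d$ close enough to $V$, with finitely many singularities in $\PP^n$, has a non-zero diffuse directed harmonic current supported in $U$.
\end{prop}

\begin{proof}
Take $u=u(x)$ as in lemma \ref{lem:norm}, and regard it as a function on the cone $x\neq0$. The functions
\[F=\abs{\ell_J(x)}e^{-(d-1)u(x)},\qquad Y=\norm{y}e^{-u(x)}\]
descend to $\PP^n\setminus\{x=0\}$. We compute on the level set $u=0$.

Along the flow associated with $J$ on $\Pi$,
\[\frac{\mathrm{d}}{\mathrm{d}t}\log F=\Re\frac{J\ell_J}{\ell_J^2}+\frac{\overline{J}\ell_J}{\abs{\ell_J}^2}-(d-1)\geq\frac{\overline{J}\ell_J-\abs{J\ell_J}}{F^2}-(d-1).\]
By lemma \ref{lem:norm} and compactness, this is positive on $\{F=\eps\}$ for all small $\eps>0$.

The same lemma shows that $\{F=0\}$ is a $\mathrm{C}^1$ submanifold of $\Pi$ of real codimension two, so its complement is connected. It contains no singularity, because $J(x)=\lambda x$ implies $\ell_J(x)=\lambda\neq0$. Choose two singularities $p_1,p_2\in\Pi$. Fix $\eps$ so small that they are joined by a path in $\Pi\cap\{F>\eps\}$.

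Consider the compact set
\[A=\{F\geq\eps,\ Y\leq\delta\},\]
which is contained in $U$ for small $\delta$. On $A$ we have $2Vu=\ell_J+O(\delta)$, which does not vanish if $\delta$ is small compared with $\eps$. The $x$-component of $V/(2Vu)$ is $J/\ell_J+O(\delta/\eps^2)$. For $\delta$ small, the flow associated with $V$ therefore satisfies
\[\dot F>0\ \text{ on }A\cap\{F=\eps\},\qquad\frac{\mathrm{d}}{\mathrm{d}t}\log Y=-1+O(\delta/\eps)<0\ \text{ on }A\cap\{Y=\delta\}.\]
These two inequalities and the non-vanishing of $2Vu$ on $A$ are open conditions on $V$. Hence $A$ is trapping for every $V'$ close to $V$. Let $K$ be the saturated set given by lemma \ref{lem:trap} for $V'$.

We check that $K$ contains a regular point. As singularities of $V$ in $\PP^n$, the points $p_1,p_2$ are non-degenerate: their eigenvalues are proportional to $de^{\pm2\pi i/3}-1,-1,\dots,-1$. So $V'$ has two distinct singularities $p_1',p_2'$ near them, which lie in the same connected component $A'$ of $A$. The set $\bigcap_{t\geq0}\varphi_t(A')\subset K$ is a decreasing intersection of compact connected sets, so it is connected. It contains the fixed points $p_1'$ and $p_2'$, so it is infinite.

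Thus $K$ contains the closure of a leaf, which supports a non-zero directed harmonic current by (c). Since $K$ contains no algebraic curve, this current is diffuse by lemma \ref{lem:atoms}.
\end{proof}

\section{Conclusion of the proofs}\label{sect:conclusion}

\subsection{Proof of theorem \ref{thm:flag}}
Let $T$ be a diffuse directed harmonic current. If $T$ is supported on $M_k$ with $k\geq3$, it is tangent to $M_k$, so it is a diffuse directed harmonic current for the restricted foliation. The singularities of that foliation on $M_{k-1}$ are hyperbolic. Applying theorem \ref{thm:absorb} for $k=n,\dots,3$, we find that $T$ is supported on $S=M_2$.

Let $\pi\colon\tilde S\to S$ be the minimal resolution of the normalisation of $S$. Vector fields tangent to $S$ lift to the normalisation \cite{Seidenberg} and then to the minimal resolution \cite[proposition 1.2]{BW}. So each generator $v$ lifts to a holomorphic vector field $\tilde v$.

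\begin{lem}
The zeros of $\tilde v$ are hyperbolic.
\end{lem}

\begin{proof}
Let $b$ be a zero of $\tilde v$, with eigenvalues $\mu_1,\mu_2$. Then $p=\pi(b)$ is a zero of $v$. Let $R$ be the image of $\widehat{\mathscr{O}}_{\PP^n,p}$ in $\widehat{\mathscr{O}}_{\tilde S,b}$, and let $\m$ and $\m_b$ be the maximal ideals of $R$ and $\widehat{\mathscr{O}}_{\tilde S,b}$. Since $\pi$ has generic rank two, $\dim\m/\m^2\geq2$. The eigenvalues of $v$ on $\m/\m^2$ therefore include two of its eigenvalues at $p$, and these are independent over $\R$.

The ideals $R\cap\m_b^N$ decrease to zero. By Chevalley's lemma on complete local rings, they lie in $\m^2$ for $N$ large. So $\m/\m^2$ is a subquotient of $\m_b/\m_b^N$, compatibly with the derivations. The eigenvalues of $\tilde v$ on the latter space belong to $\N\mu_1+\N\mu_2$. Hence $\mu_1$ and $\mu_2$ are independent over $\R$.
\end{proof}

The fields $\tilde v$ thus define a foliation $\tilde\F$ of $\tilde S$ with hyperbolic singularities. We now lift $T$. Embed $\tilde S$ in some $\PP^N$, and write $\pi^{-1}=f=[f_0:\dots:f_N]$ with forms of a common degree $e$. Let $Z\subset S$ be a curve containing the singular points of $S$ and the common zeros of the $f_j$ on $S$. By (a), the diffuse current $T$ gives no mass to $Z$.

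For $\eps>0$, the form $\frac12\ddb\log\big(\sum\abs{f_j}^2+\eps\norm{z}^{2e}\big)$ on $\PP^n$ is smooth and semi-positive. It differs from $e\omega$ by the $\ddb$ of a smooth function, so its pairing with $T$ is $e\langle T,\omega\rangle$. By Fatou's lemma,
\[\int_{S\setminus Z}T\wedge f^*\omega\leq e\langle T,\omega\rangle.\]
So the lift of $T$ to $\tilde S\setminus\pi^{-1}(Z)$ has finite mass. By (d), its extension by zero is a diffuse harmonic current $\tilde T$ directed by $\tilde\F$, and $\pi_*\tilde T=T$.

Suppose that $\tilde T$ is closed, so that it is given by a transverse invariant measure without atoms. At a singularity of $\tilde\F$, the holonomy of a separatrix is generated by a contraction. The measure therefore vanishes on a small transversal to that separatrix. By Poincar\'e's linearisation theorem, every nearby leaf other than the separatrices meets this transversal, so $\tilde T$ vanishes near the singularity. Lemma \ref{lem:cycle} now gives $\langle T,\omega\rangle=0$.

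Hence $\tilde T$ is not closed when $T\neq0$. By theorem \ref{thm:DNS}, $\tilde T$ is then unique up to a constant factor, and so is $T$. The last assertion of the theorem follows from (c) and lemma \ref{lem:atoms}.\qed

\subsection{Proof of theorem \ref{thm:counter}, parts (1) and (2)}
It suffices for (1) to find $k=k(n,d)$ disjoint planes, and a field $V$ which has the form required in proposition \ref{prop:persist} along each of them, in suitable linear coordinates. Indeed, we then apply the proposition with disjoint neighbourhoods of the planes. The nearby fields with finitely many singularities define a non-empty open set of foliations of degree $d$.

If $3k\leq n+1$, write $\C^{n+1}=(\C^3)^k\times\C^{n+1-3k}$ and take
\[V=\big(J(x^{(1)}),\dots,J(x^{(k)}),0\big).\]
This has the required form along each of the $k$ planes, because $d\geq2$.

If $2k-1\leq d$, consider the disjoint planes $\Pi_j=\{[x:jx:0]:x\in\C^3\setminus\{0\}\}$ for $1\leq j\leq k$. They exist because $n\geq5$. Let $I_j$ be the ideal of $\Pi_j$, let $\m$ be the ideal generated by the coordinates, and put $Q_j=\prod_{i\neq j}I_i^2$. Since $I_i+I_j=\m$ for $i\neq j$, we have $\m^{2k-2}\subset Q_j+I_j$. A form of degree $d$ in $I_j$ belongs to
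\[I_j\m^{d-1}\subset I_j(Q_j+I_j)\subset Q_j+I_j^2.\]
Hence every form of degree $d$ belongs to $Q_j+I_j^2$. It follows that we can prescribe a form of degree $d$ modulo each $I_j^2$ independently. Doing this for each component, we obtain a field $V$ which is congruent modulo $I_j^2$ to $(J(x),0)$, written in coordinates adapted to $\Pi_j$. This proves (1).

For (2), restriction to the hyperplane is a surjective linear map from the fields tangent to it onto the homogeneous fields on $\C^n$. A generic field tangent to the hyperplane has finitely many singularities, as the example $\sum z_i^d\partial_{z_i}$ shows. It now suffices to take the preimage of the open set given by (1) in dimension $n-1$.\qed

\subsection{Proof of theorem \ref{thm:counter}, part (3)}
Let $\Pi_1,\Pi_2\subset\PP^4$ be planes meeting only at a point $q$. Let $E$ be the space of homogeneous fields of degree $d$ tangent to both. By (c), each plane supports a non-zero directed harmonic current, and these two currents are not proportional. So it is enough to show that, for $d$ large, almost every $V\in E$ has hyperbolic singularities and no invariant algebraic curve.

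The projective transformations preserving both planes have four orbits: $\{q\}$, $\Pi_1\setminus\{q\}$, $\Pi_2\setminus\{q\}$ and the complement of the planes. For $d$ large, Serre's vanishing theorem shows that $E$ realises every $1$-jet of a vector field tangent to the planes, at one point of each orbit and hence at every point. So the pairs $(V,p)$ with $p$ a singularity in a given orbit form a vector bundle of total dimension $\dim E$, in which the non-hyperbolic pairs have measure zero. Thus almost every $V$ has only hyperbolic singularities.

For such a $V$, an invariant curve passes through a singularity by lemma \ref{lem:cycle}. It has a positive Lelong number there, so it contains a separatrix by proposition \ref{prop:lelong}. The separatrices tangent to $\Pi_i$ lie in $\Pi_i$. They are not algebraic for almost every $V$: the restriction to $\Pi_i$ is an arbitrary field singular at $q$, and a very general foliation of the plane has no invariant algebraic curve \cite{Jou}.

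The remaining separatrices correspond to triples $(V,p,D)$, where $D$ is an eigenline at the singularity $p$. Either $p$ lies outside the planes, or $p\in\Pi_i\setminus\{q\}$ and $D$ is not tangent to $\Pi_i$. These triples form three irreducible varieties of dimension $\dim E$, each a vector bundle over the corresponding pairs $(p,D)$.

Each of the three varieties contains a triple with a hyperbolic singularity and a non-algebraic separatrix. To see this, fix a third plane $\Pi_3$ meeting $\Pi_1$ and $\Pi_2$ only at points $p_1,p_2\neq q$, and fix $p_3\in\Pi_3$ not collinear with them. Put on $\Pi_3$ a Jouanolou field which is singular at $p_1,p_2,p_3$. Apply Serre's theorem to the union of the three planes and the first-order neighbourhood of $p_3$. For $d$ large, the Jouanolou field then extends to an element of $E$ with any chosen eigenvalues normal to $\Pi_3$ at these three points. We choose them so that the points are hyperbolic. Their separatrices inside $\Pi_3$ are not algebraic.

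Along such a separatrix, two suitable affine coordinates $w_1,w_2$ are algebraically independent, and $w_1$ is a local parameter. The Taylor coefficients of $w_2$ in terms of $w_1$ are rational functions of the triple, regular at the triple just constructed. For each $e$, the linear independence of the monomials of degree at most $e$ in $w_1,w_2$ is therefore witnessed by a minor which is a non-zero rational function on the variety. Hence the separatrix is non-algebraic outside a countable union of proper subvarieties. These have dimension less than $\dim E$, so their images in $E$ have measure zero.\qed

\end{document}
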